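\documentclass[12pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\RR}{\mathcal{L}}

\title{The Approximation Ratio of the 2-Opt Heuristic for the Graphic Traveling Salesman Problem Is~Superlogarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that on graphic instances of the Traveling Salesman Problem the 2-Opt heuristic has
approximation ratio $\Omega((\log n)^{1+c})$ for a constant $c>0$. The known lower bound of
$\Omega(\log n/\log\log n)$ is therefore not tight, and no logarithmic guarantee exists.
We also improve the upper bound to $O((\log n/\log\log n)^2)$.
For the $k$-Opt heuristic we reduce the exponent in this bound to $1+O(1/\log k)$, so that
for large fixed $k$ it beats 2-Opt by a power of $\log n$.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; graphic TSP; 2-Opt heuristic; $k$-Opt heuristic; approximation ratio}

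\section{Introduction}

An instance of the \emph{graphic} Traveling Salesman Problem (TSP) is given by a connected graph $G$ without
edge weights. Its vertices are the \emph{cities}, and the distance $d(u,v)$ is the least number of edges
on a path from $u$ to $v$. A \emph{tour} is a cyclic order of the cities. Its \emph{edges} are the pairs of consecutive
cities, and its \emph{length} is the sum of their distances. One asks for a shortest tour.

The \emph{$k$-Opt heuristic} takes an arbitrary tour and exchanges at most $k$ of its edges at a time for as long as this
makes the tour shorter. The tours at which it can stop are called \emph{$k$-optimal}. Its \emph{approximation ratio}
is the largest quotient of the lengths of a $k$-optimal tour and a shortest tour, taken over all instances with at most $n$ cities.
Throughout, $k\ge2$ is fixed and logarithms have base~2.

For general metric instances the ratio of 2-Opt is $\Theta(\sqrt n)$~\cite{CKT1999,HZZ2020}.
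For points in the Euclidean plane the ratio of $k$-Opt is $\Theta(\log n/\log\log n)$ for every $k$~\cite{BHZ2023}.
The graphic case is less well understood. The best bounds are due to Zhong~\cite{Zho2020}, who proved for every $k$ that the ratio lies between
$$\Omega\left(\frac{\log n}{\log\log n}\right)\quad\mbox{and}\quad
O\left(\Big(\frac{\log n}{\log\log n}\Big)^{\log 9+\varepsilon}\right),$$
where $\log 9\approx3.17$ and $\varepsilon>0$ is arbitrary. These bounds leave two questions open. Is the lower bound the truth, as it is in the plane?
And does a larger $k$ give an asymptotically better guarantee? For metric instances the second question was asked by Chandra, Karloff,
and Tovey~\cite{CKT1999} and answered positively in~\cite{Zho2020}.

Section~\ref{Sec:2Opt} gives a negative answer to the first question. We construct graphic instances on which a 2-optimal tour
is $\Omega((\log n)^{1+c})$ times as long as a shortest one, for a constant $c>0$. In the worst case, 2-Opt is thus inferior on graphic instances
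to the nearest neighbor rule and to the greedy algorithm, whose ratios are $O(\log n)$~\cite{RSL1977,Fri1979}.
Zhong's instances are built from graphs of large girth, which have too many vertices to give such a bound.
Our graphs may contain many short cycles, and we use an algebraic function field to exclude those that would allow an improving exchange.

Section~\ref{Sec:kOpt} lowers the exponent in the upper bound from $\log 9+\varepsilon$ to $2$ for all $k$, and to $1+O(1/\log k)$
as $k$ grows. Together with the lower bound this answers the second question positively.
We do not determine the exact exponent for 2-Opt, and our constant $c$ is very small.
For $k\ge3$ it remains open whether Zhong's lower bound is tight.

\section{The Approximation Ratio of the 2-Opt Heuristic}\label{Sec:2Opt}

Our instances consist of many long paths that are packed onto few vertices.
A \emph{network} of length $\ell$ is a multigraph whose vertex set is divided into \emph{layers} $0,\ldots,\ell$, together with a
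family of paths called \emph{wires}. A wire $P$ has the vertices $P(0),\ldots,P(\ell)$, where $P(x)$ lies in layer $x$.
Every edge belongs to exactly one wire and every vertex to at least one. The \emph{load} of a network is the number of wires
divided by the size of a largest layer. We write $|\gamma|$ for the number of steps of a walk $\gamma$.

A network is \emph{stable} if any two different wires $P$ and $Q$ satisfy
\begin{equation}\label{eq:stable}
d(P(0),Q(0))+d(P(\ell),Q(\ell))~\ge~2\ell ,
\end{equation}
where vertices in different components have infinite distance. It is \emph{strictly stable} if the following holds for any two different wires $P$ and $Q$.
Whenever $\gamma$ is a walk from $P(0)$ to $Q(0)$ and $\gamma'$ is a walk from $P(\ell)$ to $Q(\ell)$ with $|\gamma|+|\gamma'|\le2\ell$,
there is an $x$ with $P(x)=Q(x)$ such that both walks run directly along $P$ to this vertex and from there directly along $Q$.

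The first lemma turns a stable network into a 2-optimal tour. As in~\cite{CKT1999,Zho2020}, the tour is derived from an Euler tour.

\begin{lemma}\label{lem:tour}
If a stable network of length $\ell\ge1$ has $N$ wires and at most $N$ vertices, then some graphic instance with at most $6N$ cities
has a 2-optimal tour that is at least $\ell/6$ times as long as a shortest tour.
\end{lemma}

\begin{proof}
Some component has at least as many wires as vertices, so we may assume that the network is connected.
Take a spanning tree of the bipartite incidence graph of wires and vertices, and cut each wire at the vertices adjacent to it in this tree.
This gives at most $3N$ pieces. Replace each piece by two opposite arcs between its ends. The resulting digraph
is Eulerian and connects all vertices of the network. We claim that any two of its arcs $(u,v)$ and $(u',v')$ satisfy
\begin{equation}\label{eq:2opt}
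d(u,v)+d(u',v')~\le~d(u,u')+d(v,v').
\end{equation}
Let $x(v)$ be the layer of $v$. The distance of two vertices is at least the difference of their layers, with equality if they lie on a common wire.
This gives (\ref{eq:2opt}) if one arc increases the layer and the other decreases it. It also gives (\ref{eq:2opt}) if the arcs have the same orientation and come from the same wire,
as their pieces then do not overlap. In the remaining case we may assume, after reversing both arcs if necessary, that they increase the layer
and come from wires $P\ne Q$. Then (\ref{eq:stable}) yields
$$2\ell~\le~x(u)+d(u,u')+x(u')+(\ell-x(v))+d(v,v')+(\ell-x(v')),$$
which is (\ref{eq:2opt}).

Follow an Euler tour of the digraph. For each repeated visit of a vertex attach a new leaf to that vertex and visit the leaf instead.
We obtain a connected graph with at most $6N$ vertices and a tour of length at least $2N\ell$.
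An exchange of two edges replaces vertex-disjoint tour edges $(u,v)$ and $(u',v')$ by $\{u,u'\}$ and $\{v,v'\}$. Each new leaf among these four cities adds one to both sides
of (\ref{eq:2opt}), so the tour is 2-optimal. Doubling a spanning tree gives a tour of length at most $12N$.
\qed\end{proof}

It is easy to find a stable network of length $\ell$ and load $R$ with $R^{\ell+1}$ wires: take the words in $\{1,\ldots,R\}^{\ell+1}$, and let two
words meet in layer $x$ if they agree outside position $x$. With Lemma~\ref{lem:tour} this only gives $\Omega(\log n/\log\log n)$.
We will halve the exponent for one fixed length $L$, and then apply this saving recursively.

\subsection{The Base Network}

We use the constants
$$C=2^{27},\qquad B=C^2,\qquad J=48B-14C.$$
For a power of two $L$ and $0\le j\le J$ let
$$M=1024L,\qquad s_j=2^j\log(2M),\qquad t_j=24Bs_j ,$$
and fix $L$ so large that $s_J+2\le L/B$. The only parameter that varies is a power of four $D$.
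It is always assumed to be sufficiently large in terms of these constants.

Let $F=2^{D/128}$. A \emph{label} is a pair $\lambda\in\{0,\ldots,F-1\}^2$. For each label choose a vector $u_\lambda\in\{-1,1\}^D$ such that
\begin{equation}\label{eq:code}
|\langle u_\lambda,u_\mu\rangle|~\le~D/4\qquad\mbox{for all }\lambda\ne\mu .
\end{equation}
This is possible, as by Hoeffding's inequality a random choice fails with probability at most $F^4e^{-D/32}<1$.

The \emph{base network} has length $L$. For each label $\lambda=(\alpha,\beta)$ and each $z\in\{0,\ldots,M-1\}^D$ it has a wire $P$ with
$$P(x)~=~(x,\ \alpha+\beta x,\ z+xu_\lambda)\qquad(0\le x\le L).$$
We call the last component the \emph{position} of the vertex. Straight lines whose directions lie on a sphere are used here in the manner of
Behrend~\cite{Beh1946} and Hesse~\cite{Hes2003}. Different wires with the same label are vertex-disjoint.
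There are $F^2M^D$ wires, and a layer has at most $(L+1)F(M+2L)^D$ vertices. Hence the load is at least
\begin{equation}\label{eq:load}
\frac{F\,e^{-D/512}}{L+1}~\ge~2^{D/256}.
\end{equation}

The base network is not stable, because parallel wires can be close to each other. We repair this by passing to a covering graph defined by voltages~\cite{GT1987}.
Let $E$ be the edge set of the base network, $\Gamma$ a finite vector space over $\mathbb{F}_{16}$, and $\chi:E\to\Gamma$ a map.
For a walk $\gamma$ let $\chi(\gamma)$ be the sum of $\chi$ over its edges, counted with multiplicity.
The \emph{cover} defined by $\chi$ has a wire $(P,a)$ for each base wire $P$ and each $a\in\Gamma$. Its label is that of $P$, and its vertex in layer $x$
is $(P(x),a+\chi(P[0,x]))$, where $P[0,x]$ consists of the first $x$ edges of $P$.
The cover has the same load as the base network. As the characteristic is two, a walk in the cover that projects to $\gamma$ changes
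the second component by $\chi(\gamma)$.

A \emph{frame} is a tuple $\Phi=(P,Q,\gamma,\gamma')$ in the base network. Here $P$ and $Q$ are wires with the same label, possibly equal,
$\gamma$ is a walk from $P(0)$ to $Q(0)$, $\gamma'$ is a walk from $P(L)$ to $Q(L)$, and $|\gamma|+|\gamma'|\le2L$. We set
$$\chi(\Phi)=\chi(P)+\chi(Q)+\chi(\gamma)+\chi(\gamma'),$$
and use the same notation for other maps defined on $E$.

\begin{lemma}\label{lem:cover}
Suppose that every frame $\Phi$ with $\chi(\Phi)=0$ satisfies $P=Q$ and $\chi(\gamma)=0$. Then the cover defined by $\chi$ is strictly stable.
\end{lemma}

\begin{proof}
Take two different wires $(P,a)$ and $(Q,a')$ of the cover, and two walks as in the definition of strict stability.
If the labels are equal, the projection is a frame $\Phi$ with $\chi(\Phi)=0$. Then $P=Q$ and $a=a'$, a contradiction.

So $P$ and $Q$ have labels $\lambda\ne\mu$. Reverse the second walk. The steps of the two walks then change the position by $Lw$ in total, where
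$w=u_\lambda-u_\mu$. A step in direction $u_\lambda$ or $-u_\mu$ has inner product $\frac12\langle w,w\rangle\ge\frac34D$ with $w$.
By (\ref{eq:code}) every other step has inner product at most $D/2$. As there are at most $2L$ steps, each of them goes forward on a wire
with label $\lambda$ or backward on a wire with label $\mu$.

A walk can change between these two kinds of steps only in a layer $x$
where the affine functions $\alpha+\beta x$ of the two labels agree. There is at most one such layer, so each walk changes at most once.
A vertex of the cover lies on at most one wire of each label. Thus each walk runs directly along the two given wires through a common vertex of them,
and there is only one such vertex.
\qed\end{proof}

A \emph{turn} of a frame is a pair of consecutive steps of $\gamma$ or of $\gamma'$ that change the position by different vectors.
A frame is \emph{even} if $P$, $Q$, $\gamma$, and $\gamma'$ together use every edge an even number of times.
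Let $\max_i\gamma$ and $\min_i\gamma$ be the extreme values of the $i$-th coordinate of the position along $\gamma$, and put
$$\omega_i~=~\min\{\max\nolimits_i\gamma,\max\nolimits_i\gamma'\}-\max\{\min\nolimits_i\gamma,\min\nolimits_i\gamma'\}.$$
The next lemma shows that there are few frames with few turns, while many turns keep $\gamma$ and $\gamma'$ far apart.

\begin{lemma}\label{lem:frames}
Frames have the following properties.
\begin{itemize}
\item[\rm(a)] For $t\ge s_0$ there are at most $8^{tD}$ frames with at most $t$ turns.
\item[\rm(b)] In an even frame $P=Q$, and $\gamma$ uses every edge an even number of times.
\item[\rm(c)] A frame with $t$ turns satisfies $\sum_{i=1}^D\omega_i\le D-tD/6$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A frame is determined by $P$ and $Q$, the lengths of the two walks, the places of the turns, and at most $t+2$ directions. The number of choices is at most
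$$F^2M^{2D}\cdot(2L+1)^2\cdot4^L\cdot(2F^2)^{t+2}.$$
We have $M^{2D}\le4^{tD}$, and the product of the other factors is at most $2^{tD}$.

(b) If $P\ne Q$, then $\gamma$ and $\gamma'$ together have to use all $2L$ edges of $P$ and $Q$, and hence no other edge. Then $\gamma$ cannot get from $P$ to the
vertex-disjoint wire $Q$. So $P=Q$. The walk $\gamma$ stays in layers at most $|\gamma|/2$, and $\gamma'$ stays in layers at least $L-|\gamma'|/2\ge|\gamma|/2$.
Thus they have no common edge, and the claim follows.

(c) Consider a walk on $\mathbb{Z}$ from $p$ to $p'$ with $m$ steps $\pm1$, whose sign changes $c$ times. Fix a moment at which it attains its maximum.
Let $w$ count the steps down before this moment and the steps up after it. Then the maximum equals $(p+p'+m)/2-w$, and $c\le2w+1$.
So the maximum is at most $(p+p'+m+1-c)/2$. Likewise the minimum is at least $(p+p'-m-1+c)/2$.

Let $c_i$ be the total number of sign changes of $\gamma$ and $\gamma'$ in coordinate $i$. By symmetry assume that this coordinate increases along $P$ and $Q$.
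If it goes from $p$ to $p'$ along $\gamma$, it goes from $p+L$ to $p'+L$ along $\gamma'$. Therefore
$$\omega_i~\le~\max\nolimits_i\gamma-\min\nolimits_i\gamma'~\le~\frac{|\gamma|+|\gamma'|}2-L+1-\frac{c_i}2~\le~1-\frac{c_i}2 .$$
By (\ref{eq:code}) each turn changes the sign in at least $3D/8$ coordinates. Hence $\sum_ic_i\ge tD/3$.
\qed\end{proof}

\subsection{A Strictly Stable Cover}

We take the values of $\chi$ from a function field with many rational places, as is done for algebraic geometry codes~\cite{TVZ1982}.
For every prime power $q$ and every $i\ge1$, Garcia and Stichtenoth~\cite{GS1996} construct a function field with constant field $\mathbb{F}_{q^2}$,
genus less than $q^i$, and at least $(q-1)q^i$ rational places. With $q=4$ we obtain a function field $K$ over $\mathbb{F}_{16}$ of genus $g<D$
with distinct rational places $p_1,\ldots,p_D,p'_1,\ldots,p'_D,p_\infty$.

For a divisor $A$ let $\RR(A)$ be the $\mathbb{F}_{16}$-space that consists of zero and all $f\in K^*$ with $\mathrm{div}(f)\ge-A$.
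We have $\RR(A)=\{0\}$ if $\deg A<0$. By the Riemann--Roch theorem (see~\cite[Chapter~1]{Sti2009}),
\begin{equation}\label{eq:RR}
\dim\RR(A)=\deg A+1-g\qquad\mbox{if }\deg A\ge2g-1 .
\end{equation}
We write $A\wedge A'$ and $A\vee A'$ for the coefficientwise minimum and maximum. Their degrees add up to $\deg A+\deg A'$, and $\RR(A)\cap\RR(A')=\RR(A\wedge A')$.

To a base vertex with position $z$ we assign the divisor $\sum_i\lfloor z_i/B\rfloor(p_i-p'_i)$, which has degree zero. For a nonempty set $X$ of base vertices let $A(X)$
be the coefficientwise maximum of their divisors, and let
$$V_j(X)~=~\RR\big(A(X)+s_jD\,p_\infty\big).$$
An edge or a walk stands here for its vertex set. Formula (\ref{eq:RR}) applies to all these spaces.
If $X$ and $Y$ share a vertex, then $\deg(A(X)\wedge A(Y))\ge0$, so it applies to $V_j(X)\cap V_j(Y)$ as well. Comparing dimensions gives
\begin{equation}\label{eq:sum}
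V_j(X)+V_j(Y)=V_j(X\cup Y)\qquad\mbox{if }X\cap Y\ne\emptyset .
\end{equation}
For a frame with $t>t_j$ turns, Lemma~\ref{lem:frames}(c) yields
\begin{equation}\label{eq:deg}
\deg\big(A(\gamma)\wedge A(\gamma')\big)~\le~\sum_{i=1}^D\Big(\frac{\omega_i}B+1\Big)~\le~2D-\frac{tD}{6B}~<~-3s_jD .
\end{equation}
In particular $V_j(\gamma)\cap V_j(\gamma')=\{0\}$. Call a map $\varphi:E\to K^r$ \emph{$j$-local} if $\varphi(e)\in V_j(e)^r$ for all $e\in E$.
Then $\varphi(\gamma)\in V_j(\gamma)^r$ for every walk $\gamma$. Thus, for a $j$-local map and a frame with more than $t_j$ turns,
\begin{equation}\label{eq:split}
\varphi(\gamma)+\varphi(\gamma')=0\quad\mbox{implies}\quad\varphi(\gamma)=0 .
\end{equation}

Frames with few turns can be handled by a random local map if $r$ is large. To get a small cover we then reduce $r$ one step at a time.
This is possible because the exponent in the next lemma is quadratic in $r$.

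\begin{lemma}\label{lem:kernel}
Let $r\ge2$ and $m>2g$, and let $Z$ be a set of fewer than $16^{(m-g)r(r-1)/2}$ nonzero vectors in $K^r$.
Then there is an $(r-1)\times r$ matrix $T$ with entries in $\RR(mp_\infty)$ such that $Ty\ne0$ for all $y\in Z$.
\end{lemma}

\begin{proof}
Let $U=\RR((m-1)p_\infty)$. By (\ref{eq:RR}) it has dimension $m-g$, and there is a $\tau\in\RR(mp_\infty)\setminus U$.
For each family $a=(a_{ih})_{1\le h\le i<r}$ of elements of $U$ define $T_a$ by
$$(T_ay)_i~=~y_{i+1}-\tau y_i-\sum_{h\le i}a_{ih}y_h\qquad(1\le i<r).$$
There are more than $|Z|$ such families. It therefore suffices to show that a vector $y\ne0$ lies in the kernel of at most one $T_a$.

If $T_ay=0$, then $y_1\ne0$, and we may assume $y_1=1$. By induction $y_h$ has pole order exactly $(h-1)m$ at $p_\infty$.
If also $T_{a'}y=0$, then $\sum_{h\le i}(a_{ih}-a'_{ih})y_h=0$ for all $i$. A nonzero element of $U$ has no pole outside $p_\infty$, so its pole order at $p_\infty$
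lies in $\{0,\ldots,m-1\}$. Hence the nonzero terms of the sum have different pole orders and cannot cancel. It follows that $a=a'$.
\qed\end{proof}

\begin{lemma}\label{lem:phi}
There is a $J$-local map $\varphi:E\to K^{14C}$ such that every frame $\Phi$ with $\varphi(\Phi)=0$ has the following properties.
\begin{itemize}
\item[\rm(a)] If $\Phi$ has at most $t_0$ turns, then it is even.
\item[\rm(b)] If $\Phi$ has more than $t_0$ turns and $P=Q$, then $\varphi(\gamma)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct $j$-local maps $\varphi_j:E\to K^{48B-j}$ for $0\le j\le J$ and take $\varphi=\varphi_J$.
Choose the vectors $\varphi_0(e)\in V_0(e)^{48B}$ independently and uniformly at random. We have $\dim V_0(e)\ge s_0D/2$.
So a frame $\Phi$ that is not even has $\varphi_0(\Phi)=0$ with probability at most $16^{-24Bs_0D}=16^{-t_0D}$.
By Lemma~\ref{lem:frames}(a) we can fix $\varphi_0$ so that this happens for no such frame with at most $t_0$ turns.

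Given $\varphi_j$ with $j<J$, let $Z$ be the set of nonzero values of $\varphi_j$ on frames with at most $t_{j+1}$ turns. Then $|Z|\le8^{t_{j+1}D}$.
For $r=48B-j>14C$ and $m=s_jD$ we have
$$(m-g)\,\frac{r(r-1)}2~\ge~\frac{s_jD}2\cdot98B~>~t_{j+1}D .$$
Let $T$ be the matrix from Lemma~\ref{lem:kernel} and set $\varphi_{j+1}=T\varphi_j$. This map is $(j+1)$-local because $s_{j+1}=2s_j$.
For frames with at most $t_{j+1}$ turns, $\varphi_{j+1}(\Phi)=0$ implies $\varphi_j(\Phi)=0$.

Now let $\Phi$ have $t$ turns and $\varphi_J(\Phi)=0$. If $t\le t_0$, repeated use of the last implication gives $\varphi_0(\Phi)=0$, which proves (a).
Otherwise let $j\le J$ be the largest index with $t_j<t$. In the same way we get $\varphi_j(\Phi)=0$. If $P=Q$, this means $\varphi_j(\gamma)+\varphi_j(\gamma')=0$.
By (\ref{eq:split}) we have $\varphi_j(\gamma)=0$. As $\varphi_J(\gamma)$ is a linear image of $\varphi_j(\gamma)$, this proves (b).
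\qed\end{proof}

One more coordinate takes care of the remaining frames.

\begin{lemma}\label{lem:psi}
There is a $0$-local map $\psi:E\to K$ such that $\psi(\Phi)\ne0$ for every frame $\Phi$ with $P\ne Q$ and more than $t_0$ turns.
\end{lemma}

\begin{proof}
Choose the values $\psi(e)\in V_0(e)$ independently and uniformly at random. For a frame as in the statement let $S=V_0(\gamma)+V_0(\gamma')$.
If $\psi(\Phi)=0$, then
\begin{equation}\label{eq:event}
\psi(P)+\psi(Q)\in S .
\end{equation}
By (\ref{eq:sum}), $\psi(P)$ is uniformly distributed in $V_0(P)$. It is independent of $\psi(Q)$.
So (\ref{eq:event}) has probability at most $16^{-\delta}$, where $\delta=\dim(V_0(P)+S)-\dim S$.
Both walks meet $P$, so (\ref{eq:sum}) shows that $V_0(P)+S$ contains $V_0(\gamma\cup\gamma')$. With (\ref{eq:RR}) and (\ref{eq:deg}) we obtain
\begin{align*}
\delta~&\ge~\dim V_0(\gamma\cup\gamma')-\dim V_0(\gamma)-\dim V_0(\gamma')\\
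&=~-\deg\big(A(\gamma)\wedge A(\gamma')\big)-s_0D-1+g~\ge~2s_0D .
\end{align*}
The event (\ref{eq:event}) is determined by $P$, $Q$, and the $4D$ extreme coordinate values of $\gamma$ and $\gamma'$.
The number of these events is thus at most $F^2M^{2D}(M+2L)^{4D}\le(2M)^{7D}<16^{2s_0D}$, and some $\psi$ avoids all of them.
\qed\end{proof}

\begin{lemma}\label{lem:strict}
There is a constant $R_0$ such that for every $R\ge R_0$ some strictly stable network of length $L$ has load at least $R$ and at most $R^{L/2}$ wires.
\end{lemma}

\begin{proof}
Let $D$ be the power of four with $256\log R\le D<1024\log R$, and let $X$ be the set of all base vertices.
The map $\chi=(\varphi,\psi)$ takes its values in $\Gamma=V_J(X)^{14C+1}$. By (\ref{eq:load}) its cover has load at least $R$.

Let $\Phi$ be a frame with $\chi(\Phi)=0$. If it has at most $t_0$ turns, then Lemmas~\ref{lem:phi}(a) and~\ref{lem:frames}(b) give $P=Q$ and $\chi(\gamma)=0$.
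Otherwise $P=Q$ by Lemma~\ref{lem:psi}, $\varphi(\gamma)=0$ by Lemma~\ref{lem:phi}(b), and $\psi(\gamma)=0$ by (\ref{eq:split}).
So the cover is strictly stable by Lemma~\ref{lem:cover}.

We have $\deg A(X)\le D(1026L/B+1)$, and hence $\dim V_J(X)\le1027DL/B$ by the choice of $L$. The logarithm of the number of wires is therefore
$$\log(F^2M^D)+\log|\Gamma|~\le~s_0D+4\cdot15C\cdot\frac{1027DL}{B}~\le~\frac{2^{16}DL}{C}~=~\frac{DL}{2048},$$
which is less than $\frac L2\log R$.
\qed\end{proof}

\subsection{The Recursion}

Let $\kappa=2L+3$ and $\Lambda=\kappa(L+1)$. The recursive step multiplies the number of layers by $\Lambda$, but the logarithm of the number of wires by at most $\Lambda/2$.

\begin{lemma}\label{lem:step}
Let $I$ be a stable network with $h$ layers, $R\ge R_0$ wires, and load at least $f$. Then there is a stable network with $\Lambda h$ layers,
at most $R^{\Lambda/2}$ wires, and load at least $f/2$.
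\end{lemma}

\begin{proof}
Let $H$ be the network from Lemma~\ref{lem:strict}, and let $N\le R^{L/2}$ be its number of wires. We replace each vertex $v$ of $H$ by a \emph{block} with $h$ layers.
If $N_v$ wires pass through $v$, take $\lceil N_v/R\rceil$ disjoint copies of $I$, route these wires along different wires of the copies, and delete what is unused.
Each block is a stable network. Next replace each edge of $H$ by a path of length $m=(\kappa-1)h+1$ with new inner vertices.
The resulting network $H'$ has $N$ wires and length
$$\ell~=~Lm+(L+1)(h-1)~=~\kappa hL+h-1 .$$
The blocks that come from layer $x$ of $H$ occupy the layers $\kappa hx,\ldots,\kappa hx+h-1$. As layer $x$ of $H$ has at most $N/R$ vertices,
these blocks use at most $2N/R$ copies of $I$. Each of their layers thus has at most $2N/f$ vertices.

We claim that $H'$ is stable. Suppose that shortest paths $\gamma$ and $\gamma'$ violate (\ref{eq:stable}) for wires $P\ne Q$.
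Contracting the blocks turns them into walks in $H$. Since $(2L+1)m>2\ell$, these walks have at most $2L$ edges in total.
By strict stability they run directly along $P$ and $Q$ through a common vertex $v$, say in layer $x$ of $H$.
So $\gamma$ contains a path within the block of $v$ between the first vertices of $P$ and $Q$ in this block, and $\gamma'$ contains such a path between their last vertices.
The block is stable, so these two paths have total length at least $2(h-1)$. The rest of $\gamma$ has length at least $2\kappa hx$, and the rest of $\gamma'$
at least $2\kappa h(L-x)$. The sum is $2\ell$, a contradiction.

It remains to obtain a large load between the blocks. For $0\le j<\kappa$ let $H_j$ arise from $H'$ by extending every wire by $jh$ new vertices at its start
and $(\kappa-1-j)h$ new vertices at its end. These networks are stable and have $\Lambda h$ layers, and each layer number is occupied by blocks in one of them.
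Form their product: its wires are the tuples $(P_0,\ldots,P_{\kappa-1})$ with $P_j$ a wire of $H_j$, and the vertex of such a wire in layer $y$ is $(P_0(y),\ldots,P_{\kappa-1}(y))$.
Two different wires differ in some factor, and projection onto this factor does not increase distances. So the product is stable.
It has $N^\kappa\le R^{\Lambda/2}$ wires and at most $N^{\kappa-1}\cdot2N/f$ vertices in every layer.
\qed\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the 2-Opt heuristic has approximation ratio $\Omega((\log n)^{1+c})$ for the graphic TSP.
\end{theorem}

\begin{proof}
Let $n$ be large and let $i$ be the largest integer with $(2\Lambda/3)^i\le\log n$.
Start with the stable network of length zero in which $(2\Lambda)^i$ wires consist of the same vertex, and apply Lemma~\ref{lem:step} $i$ times.
This is allowed, because the load, and with it the number of wires, never drops below $\Lambda^i\ge R_0$.
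The final network has $\Lambda^i$ layers and load at least $\Lambda^i$, so it has at most as many vertices as wires. Its number $N$ of wires satisfies
$$\log(6N)~\le~3+(\Lambda/2)^i\cdot i\log(2\Lambda)~\le~(2\Lambda/3)^i~\le~\log n .$$
By Lemma~\ref{lem:tour} the approximation ratio is at least $(\Lambda^i-1)/6$. This is $\Omega((\log n)^{1+c})$ for $1+c=\log\Lambda/\log(2\Lambda/3)$.
\qed\end{proof}

We have not optimized the constants. The choices above lead to a value of $c$ of the order of $10^{-19}$.

\section{The Approximation Ratio of the $k$-Opt Heuristic}\label{Sec:kOpt}

The upper bound in~\cite{Zho2020} represents the tour edges by shortest paths and repeatedly contracts subgraphs of small diameter.
We use the same representation, but count walks that are composed of parts of these paths.
The notation of this section is independent of Section~\ref{Sec:2Opt}.

Let $T$ be a $k$-optimal tour of length $fn$ in the instance given by a graph $G$ with $n$ vertices. Every tour has length at least $n$, so it suffices to bound $f$.
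Orient $T$, number its edges consecutively, and fix for each of them a shortest path in $G$ from its tail to its head, called its \emph{route}.
A \emph{segment} is a subpath of a route together with the number of the tour edge, which is its \emph{index}.
For a sequence $\sigma$ of positive integers, a \emph{$\sigma$-chain} is a sequence of segments with lengths given by $\sigma$ such that each segment starts
where the previous one ends and the indices strictly decrease. For the empty sequence a chain is a single vertex.

Let $(a,b)$ be either $(2,2)$ or $(3,\lfloor k/2\rfloor+1)$, and put $\beta=b+a(b-1)$. We define sequences $\sigma_i$ recursively, starting with the empty sequence $\sigma_0$.
Let $r_i$ be the sum of the terms of $\sigma_i$ and $t_i=ar_i+1$. For $0\le j<b$ let
$$\sigma_{i,j}~=~(\sigma_i,\ t_i,\ \sigma_i,\ t_i,\ \ldots,\ t_i,\ \sigma_i)$$
with $j$ terms $t_i$, and let $\sigma_{i+1}=\sigma_{i,b-1}$. By induction $\sigma_i$ has $b^i-1$ terms and $r_i<\beta^i$.
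The $j$ segments of length $t_i$ in a $\sigma_{i,j}$-chain are its \emph{main segments}.
In the next proof two subtours are joined by doubling part of a removed edge, similarly to the treatment of metric instances in~\cite{Zho2020}.

\begin{lemma}\label{lem:common}
Let $1\le j<b$. If two $\sigma_{i,j}$-chains have the same start and the same end, then a main segment of the first has the same index as a main segment of the second.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_j$ and $e'_1,\ldots,e'_j$ be the tour edges of the main segments, in the order of the chains, and suppose that they are all different.
Removing them splits $T$ into $2j$ paths, each leading from a head to a tail. We pair up the ends of these paths by \emph{links}.
For $h<j$ we link the head of $e_h$ to the tail of $e_{h+1}$, and the head of $e'_h$ to the tail of $e'_{h+1}$.
Two \emph{special} links join the tails of $e_1$ and $e'_1$, and the heads of $e_j$ and $e'_j$.

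Each link is realized by a walk in $G$. From each end of the link, this walk follows the route of the removed edge to the nearer end of its main segment.
Between these two vertices it follows the chains without using a main segment. The total length of these walks is the length of the removed edges minus
\begin{equation}\label{eq:gain}
2jt_i-2(j+1)r_i .
\end{equation}
This number is positive. So the paths and links do not form a single cycle, as $2j\le k$ and $T$ is $k$-optimal.
For $j=1$ they do form one. Hence $j\ge2$ and $a=3$.

Each cycle contains equally many heads and tails, so both special links lie on the same cycle. Any other cycle can be traversed so that all its paths have the orientation of $T$.
Then every link leads from a tail to the head of an edge with a larger number. Every path also leads to an edge with a larger number, except for the one path from the last removed edge to the first.
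The cycle must contain this path. Therefore there are exactly two cycles.

Some removed edge has its ends on different cycles. The walks of the links $\{p,q\}$ and $\{p',q'\}$ at these ends pass through the two ends of its main segment.
Replacing these links by $\{p,p'\}$ and $\{q,q'\}$ produces a tour and reduces the saving (\ref{eq:gain}) by at most $2t_i$.
What remains is $2(j-1)t_i-2(j+1)r_i>0$. Again only $2j$ edges of $T$ have been removed, a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:few}
The number of $\sigma_i$-chains with a given start and a given end is $2^{O(b^i)}$.
\end{lemma}

\begin{proof}
Let $m_{i,j}$ be the largest number of $\sigma_{i,j}$-chains with a common start and end, and let $m_i=m_{i,0}$. Then $m_0=1$.
For $j\ge1$ fix one chain in such a family. By Lemma~\ref{lem:common} every chain of the family has one of its $j$ main segments on one of $j$ fixed routes.
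This segment begins within distance $r_{i+1}$ of the common start. As routes are shortest paths, each has at most $2r_{i+1}+1$ such vertices.
So there are at most $c_i=2b^2\beta^{i+1}$ choices for the segment and its place in the chain.

The parts before and after it are a $\sigma_{i,j'}$-chain and a $\sigma_{i,j''}$-chain with prescribed ends, where $j'+j''=j-1$.
Induction on $j$ gives $m_{i,j}\le c_i^{\,j}m_i^{\,j+1}$, and so $m_{i+1}\le(c_im_i)^b$. The lemma follows because $\sum_{h\ge0}b^{-h}\log c_h$ converges.
\qed\end{proof}

A lower bound on the number of chains comes from a standard deletion argument for monotone walks in edge-ordered graphs, whose study goes back to~\cite{GK1973}.

\begin{lemma}\label{lem:many}
Let $i\ge1$, $r_i\le f/2$, $s=b^i-1$, and $\Delta=\lfloor f/(4s)\rfloor$. Then some vertex is the start of at least $\Delta^{s-1}$ different $\sigma_i$-chains.
\end{lemma}

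\begin{proof}
Let $W_s$ be the set of all segments of length $r_i$. It has at least $fn-r_in\ge fn/2$ elements. Write $S(x)$ for the vertex that a segment $S$ reaches after $x$ steps,
and let $x_j$ be the sum of the first $j$ terms of $\sigma_i$. Different members of $W_s$ with the same vertex $S(x_j)$ have different indices.

For $j=s-1,\ldots,1$ obtain $W_j$ from $W_{j+1}$ as follows. For each vertex $v$ delete the $\Delta$ segments of smallest index among those with $S(x_j)=v$, or all of them if there are fewer.
In total at most $s\Delta n\le fn/4$ segments are deleted, so we can fix an $S_1\in W_1$.
For every $S_j\in W_j$ with $j<s$ there are at least $\Delta$ segments $S_{j+1}\in W_{j+1}$ with a smaller index and $S_{j+1}(x_j)=S_j(x_j)$.
This gives at least $\Delta^{s-1}$ sequences $S_1,\ldots,S_s$. The parts of the $S_j$ between steps $x_{j-1}$ and $x_j$ form a $\sigma_i$-chain, and this chain determines the sequence.
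\qed\end{proof}

\begin{theorem}\label{thm:upper}
The $k$-Opt heuristic has approximation ratio $O((\log n/\log\log n)^{\eta_k})$ for the graphic TSP, where
$$\eta_k~=~\min\left\{2,\ \frac{\log(4\lfloor k/2\rfloor+1)}{\log(\lfloor k/2\rfloor+1)}\right\}~\le~1+\frac2{\log(\lfloor k/2\rfloor+1)} .$$
\end{theorem}

\begin{proof}
The two terms of the minimum are the values of $\eta=\log\beta/\log b>1$ for the two choices of $(a,b)$. We may assume that $f$ is large.
Let $i$ be the largest integer with $\beta^i\le f/2$. In Lemma~\ref{lem:many} we then have $s=\Theta(f^{1/\eta})$ and $\Delta=\Theta(f^{1-1/\eta})$.
The chains counted there have at most $n$ different ends, so Lemma~\ref{lem:few} gives $\Delta^{s-1}\le n\cdot2^{O(s)}$.
Hence $\log n=\Omega(f^{1/\eta}\log f)$, that is, $f=O((\log n/\log\log n)^\eta)$.
\qed\end{proof}

We have $\eta_k<2$ for $k\ge6$, and $\eta_k\le1+c/2$ for all sufficiently large $k$. For these large $k$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that
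the approximation ratio of 2-Opt on graphic instances exceeds that of $k$-Opt by a factor of $\Omega((\log n)^{c/2})$.

\end{document}
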